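\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Qp}{{\mathbb Q_p}}
\newcommand{\BB}{{\mathbb B}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\Sht}{\operatorname{Sht}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\End}{\operatorname{End}}
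\newcommand{\der}{{\mathrm{der}}}
\newcommand{\ab}{{\mathrm{ab}}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Connected components of non-basic moduli spaces of shtukas]{The connected components of non-basic moduli spaces of $p$-adic shtukas: the unramified case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the moduli space of modifications bounded by $\mu$ between two unramified $G$-bundles on the Fargues--Fontaine curve, neither of which need be semistable. Here $G$ is split with simply connected derived group, and $\mu$ is arbitrary. We show that every connected component contains a modification given by a constant element of $G(\Qp)$. It follows that the connected components of the corresponding Newton stratum are the rational points of a flag variety. For groups of type $A$, and for all types under a saturation condition, we compute the components at infinite level from the faces of the weight polytope. In contrast with local Shimura varieties, the automorphism groups can have many orbits on them.
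\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Let $G$ be a reductive group over $\Qp$. Two classes $b,b'\in B(G)$ and a cocharacter $\mu$ determine a moduli space of modifications $\cE_b\dashrightarrow\cE_{b'}$ bounded by $\mu$. These spaces are the fibers of the Hecke correspondence of Fargues--Scholze \cite{FS}. For $b'=1$ and $\mu$ minuscule they are the local Shimura varieties at infinite level.

For $b'=1$ the connected components are well understood. Chen \cite{Chen} treated unramified Rapoport--Zink towers, building on \cite{CKV}, and Rapoport--Viehmann \cite[Conjecture 4.30]{RV} predicted the general answer. Gleason--Louren\c{c}o \cite{GL} proved that period domains are connected. Gleason--Lim--Xu \cite{GLX} then showed that the components at infinite level form a torsor under an abelian quotient of $G(\Qp)$, provided that $(b,\mu)$ is Hodge--Newton irreducible and $G^{\mathrm{ad}}$ has no anisotropic factor. From this they obtained the connected components of affine Deligne--Lusztig varieties.

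An inner twist reduces the case in which one of $b,b'$ is basic to the case $b'=1$. When neither is basic, the image of a period map need not be open, and the spaces can be singular. Hansen \cite{Han}, Gaisin--Imai \cite{GI} and Wu \cite{Wu} proved that under a Hodge--Newton condition the whole space is parabolically induced. We will see that in general different components of one space come from different Levi subgroups.

In this article we treat split groups and unramified classes, with no restriction on the size of $\mu$. This falls short of the general problem. In particular, our results complement the theorem of \cite{GLX} and do not contain it, since that theorem allows non-split groups and non-integral slopes.

\subsection{Notations}\label{notations}
Let $G$ be a split reductive group over $\Qp$ with $G^\der$ simply connected, and put $G^\ab=G/G^\der$. Fix a split maximal torus $T$ and a Borel subgroup $B=TU$. Let $W$ be the Weyl group, with representatives $\dot w\in G(\Qp)$, and let $Q^\vee$ be the coroot lattice. Fix dominant cocharacters $\mu,\nu,\nu'$ with $\nu-\nu'\in\mu+Q^\vee$. Put
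\[
\Pi=\operatorname{conv}(W\mu),\qquad \cP=\Pi\cap(\mu+Q^\vee).
\]

Let $C/\Qp$ be complete and algebraically closed. It defines a point $\infty$ on the Fargues--Fontaine curve of $C^\flat$, and all our spaces live over $C^\flat$. For $\eta\in X_*(T)$, let $\cE_\eta$ be the $G$-bundle obtained from $\cO(1)$ by pushout along $\eta$. These are the bundles attached to the \emph{unramified} classes $\eta(p)^{-1}\in B(G)$. Let $J_\eta\subseteq G$ be the centralizer of $\eta$.

For $(\eta,\eta')\in W\nu\times W\nu'$, let $\Sht(\eta,\eta')$ be the moduli space of modifications $\cE_\eta\dashrightarrow\cE_{\eta'}$ at $\infty$ bounded by $\mu$, with the signs fixed in \S\ref{moduli}. It carries an action of $(J_{\eta'}\times J_\eta)(\Qp)$. Both bundles are trivialized away from $\infty$, so a modification is an element of $G(B_e)$, where $B_e$ is the ring of functions away from $\infty$. We call it \emph{constant} if it lies in $G(\Qp)$. We write $\Gr^{\nu'}_{\le\mu,\nu}$ for the Newton stratum of those modifications of $\cE_\nu$ bounded by $\mu$ that are isomorphic to $\cE_{\nu'}$.

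Let
\[
\Omega=\{(\eta,\eta')\in W\nu\times W\nu'\mid \eta-\eta'\in\cP\}.
\]
These are the pairs for which $1\in\Sht(\eta,\eta')$, and we let $c(\eta,\eta')$ be the connected component of $1$. There is an isomorphism $\Sht(\eta,\eta')\cong\Sht(\nu,\nu')$, canonical up to the group action. Thus each element of $\Omega/W$ determines an orbit in $\pi_0(\Sht(\nu,\nu'))$.

For $\lambda\in\cP$, let $\Pi_\lambda$ be the face of $\Pi$ whose relative interior $\Pi^\circ_\lambda$ contains $\lambda$. A root $\alpha$ is \emph{parallel} to $\Pi_\lambda$ if $\alpha^\vee$ is. The roots that are non-negative and not identically zero on $\Pi_\lambda$ are the roots of the unipotent radical of a parabolic subgroup $P_\lambda=L_\lambda N_\lambda$, with $T\subseteq L_\lambda$ (Lemma \ref{faces}). We let $P^-_\lambda=L_\lambda N^-_\lambda$ be its opposite.

\subsection{Main Results}
Our first two theorems need no further hypothesis.

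\begin{theorem}\label{thm-constant}
Every connected component of $\Sht(\nu,\nu')$ contains a constant modification. The map from $\Omega/W$ to the set of $(J_{\nu'}\times J_\nu)(\Qp)$-orbits in $\pi_0(\Sht(\nu,\nu'))$ is surjective. In particular, there are finitely many orbits.
\end{theorem}

\begin{theorem}\label{thm-newton}
If $\Gr^{\nu'}_{\le\mu,\nu}$ is non-empty, there is a parabolic subgroup $P\subseteq J_\nu$ and an equivariant bijection
\[
\pi_0(\Gr^{\nu'}_{\le\mu,\nu})\cong J_\nu(\Qp)/P(\Qp).
\]
In particular, the stratum is connected if $\nu$ is regular.
\end{theorem}

To describe the orbits at infinite level we need two definitions.

\begin{definition}
The triple $(\nu,\nu',\mu)$ is \emph{saturated} if $\lambda+\alpha^\vee\in\cP$ whenever $(\eta,\eta')\in\Omega$, $\lambda=\eta-\eta'$, and $\alpha$ is a root parallel to $\Pi_\lambda$.
\end{definition}

Every triple is saturated if all simple factors of $G$ have type $A$. For any $G$, the triple $(m\nu,m\nu',m\mu)$ is saturated for all $m\ge6$, and $m\ge2$ suffices for classical types (Lemma \ref{saturation}).

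\begin{definition}\label{def-reduced}
Let $(\eta,\eta')\in\Omega$ and $\lambda=\eta-\eta'$. The pair is \emph{reduced} if $\eta$ and $\eta'$ are both dominant for some Borel subgroup of $L_\lambda$ containing $T$. In that case we fix such a Borel subgroup. We let $D\subseteq L_\lambda$ be the semisimple group generated by the root groups $U_{\pm\alpha}$, where $\alpha$ runs over the simple roots of $L_\lambda$ that are parallel to $\Pi_\lambda$ and satisfy $s_\alpha\eta-\eta'\in\Pi^\circ_\lambda$.
\end{definition}

\begin{theorem}\label{thm-main}
Suppose that $(\nu,\nu',\mu)$ is saturated, for instance that $G=\GL_n$.
\begin{enumerate}
\item The orbits of $(J_{\nu'}\times J_\nu)(\Qp)$ on $\pi_0(\Sht(\nu,\nu'))$ are in bijection with the $W$-orbits of reduced pairs in $\Omega$.
\item For a reduced pair $(\eta,\eta')$, the stabilizer of $c(\eta,\eta')$ is
\[
\{(j',j)\in(J_{\eta'}\cap P_\lambda)(\Qp)\times(J_\eta\cap P^-_\lambda)(\Qp)\mid \bar j'\,\bar j^{-1}\in D(\Qp)\},
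\]
where the bar denotes projection to $L_\lambda$.
\end{enumerate}
\end{theorem}

The quotient $G\to G^\ab$ induces a map $\det:\pi_0(\Sht(\nu,\nu'))\to G^\ab(\Qp)$. Let $\Pi^\circ$ be the relative interior of $\Pi$ in $\mu+Q^\vee_{\mathbb R}$, which may be empty.

\begin{corollary}\label{cor-criteria}
Suppose that $(\nu,\nu',\mu)$ is saturated and that $\Omega\neq\emptyset$.
\begin{enumerate}
\item The action on $\pi_0(\Sht(\nu,\nu'))$ is transitive if and only if $\dim\Pi_{\eta-\eta'}$ is the same for all $(\eta,\eta')\in\Omega$.
\item The map $\det$ is bijective if and only if $\eta-\eta'\in\Pi^\circ$ for all $(\eta,\eta')\in\Omega$, and $s\nu-\nu'\in\cP$ for all simple reflections $s$.
\end{enumerate}
\end{corollary}

For $\nu'=0$, the condition in (2) says that every simple coroot occurs in $\mu-\nu$. This is Hodge--Newton irreducibility, in agreement with \cite{GLX}.

\begin{example}\label{ex-gl2}
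Let $G=\GL_2$, $\nu=\nu'=(1,0)$ and $\mu=(1,-1)$. Then $\Sht(\nu,\nu')$ consists of the matrices $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\GL_2(B_e)$ whose entries $a,b,c,d$ have poles of order at most $1,2,0,1$. Hence $c\in\Qp$. Where $c\ne0$, the components are indexed by $(c,ad-bc)\in(\mathbb Q_p^\times)^2$. Where $c=0$, they are indexed by $(a,d)\in(\mathbb Q_p^\times)^2$. So there are two orbits.

More generally, take $G=\GL_{2r}$, $\nu=\nu'=(1^r,0^r)$ and $\mu=(1,\dots,1,1-2r)$. The lower left $r\times r$ block is constant and can have any rank, so there are at least $r+1$ orbits.
\end{example}

\begin{remark}
In the $\GL_2$-example the Newton stratum is connected, because one orbit lies in the closure of the other. So a torsor under a non-compact locally profinite group $K$ over a connected base can have several $K$-orbits of components. For such $K$, the quotient $\pi_0(\mathcal F)/K$ in \cite[Lemma 3.2]{GLX} has to be formed in totally disconnected spaces. We use Lemma \ref{paths} instead of that lemma.
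\end{remark}

\subsection{Rough Sketch of the argument}
A modification $g$ lies in some Bruhat cell $BwB$ at the generic point of the curve, and leaves that cell at finitely many points. Up to unipotent automorphisms, $g$ is determined by its torus coordinate and by its germs at these points and at $\infty$. This is the factorization principle for the Zastava spaces of Finkelberg--Mirkovi\'c \cite{FM}, from which we borrow the idea.

We deform the germs to standard ones, and then move the points into the fibers of a single function $z\in B_e$ with a simple pole. At that stage the gluing problem descends to $\mathbb P^1_\Qp$, so it has a solution whose entries are polynomials in $z$. But $z$ moves in a perfectoid disc that contains $\Qp$. This connects $g$ to a constant.

Components are separated by the matrix coefficients that are not allowed a pole, since these take values in $\Qp$. They detect a face of $\Pi$, and they give a Hodge--Newton decomposition for one component at a time.

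\subsection{Organization}
In \S\ref{groups} we collect facts about the weight polytope. In \S\ref{geometry} we describe the moduli spaces in coordinates. In \S\ref{deformation} we deform modifications to constants, and prove Theorems \ref{thm-constant} and \ref{thm-newton}. In \S\ref{HN} we give the Hodge--Newton decomposition of a component. In \S\ref{proofs} we prove Theorem \ref{thm-main} and Corollary \ref{cor-criteria}, and show that saturation cannot be dropped.

\section{Group-theoretic setup}\label{groups}
Let $\omega_\alpha\in X^*(T)$ be fundamental weights, indexed by the simple roots. We use two standard facts. First, $\Pi$ is cut out in $\mu+Q^\vee_{\mathbb R}$ by the inequalities
\begin{equation}\label{ineq}
\pr{w\omega_\alpha}{\cdot}\le\pr{\omega_\alpha}{\mu}\qquad(w\in W,\ \alpha\text{ simple}).
\end{equation}
Second, a dominant character $\chi$ attains its maximum on $\Pi$ exactly along $\operatorname{conv}(W_\chi\mu)$, where $W_\chi$ is the stabilizer of $\chi$.

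For $\lambda\in\cP$, let $\lambda^{\mathrm{dom}}$ be its dominant conjugate, and let $I(\lambda)$ be the set of simple roots $\alpha$ with $\pr{\omega_\alpha}{\mu-\lambda^{\mathrm{dom}}}>0$.

\begin{lemma}\label{faces}
Let $\lambda\in\cP$.
\begin{enumerate}
\item The face $\Pi_\lambda$ has dimension $|I(\lambda)|$.
\item The parabolic $P_\lambda=LN$ is well defined, and $\Pi_\lambda=\operatorname{conv}(W_L\mu_L)$ for some $\mu_L\in W\mu$.
\item The roots of $L$ form two mutually orthogonal subsystems: the roots parallel to $\Pi_\lambda$, and the roots that vanish on $\Pi_\lambda$.
\item Every root of $N$ is positive on $\lambda$. The sum $\chi$ of the roots of $N$ attains its maximum on $\Pi$ exactly along $\Pi_\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\lambda$ is dominant. Put $I=I(\lambda)$. The character $\sum_{\alpha\notin I}\omega_\alpha$ is maximal at $\lambda$, so $\lambda$ lies in the face $F=\operatorname{conv}(W_I\mu)$. This face is cut out in $\mu+\mathbb RI^\vee$ by the inequalities \eqref{ineq} with $\alpha\in I$ and $w\in W_I$. All of them are strict at $\lambda$. So $F=\Pi_\lambda$ and $\dim F=|I|$.

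Let $I'$ be the set of simple roots $\alpha\notin I$ with $\pr\alpha\lambda=0$. Write $\lambda=\mu-\sum_{\beta\in I}c_\beta\beta^\vee$ with $c_\beta>0$. For $\alpha\in I'$ we have
\[
0=\pr\alpha\mu+\sum_{\beta\in I}c_\beta\,(-\pr\alpha{\beta^\vee}),
\]
and all terms are non-negative. So $\alpha$ is orthogonal to $I$ and vanishes on $F$.

The roots in the span of $I$ take both signs on $F$. The positive roots outside the span of $I\cup I'$ are positive on $\lambda$. They are permuted by $W_I$, so they are non-negative on $F$. Hence $L$ is the standard Levi subgroup of $I\cup I'$. Finally, $\chi$ is dominant with stabilizer $W_L$, and $W_L\mu=W_I\mu$.
\end{proof}

\begin{lemma}\label{reflection}
Let $(\eta,\eta')\in\Omega$ and $\lambda=\eta-\eta'$. Let $\alpha$ be a root with $\pr\alpha\eta\pr\alpha{\eta'}\le0$. Then $s_\alpha\eta-\eta'$ lies on the segment $[\lambda,s_\alpha\lambda]$, and in its interior if the inequality is strict. In particular $(s_\alpha\eta,\eta')\in\Omega$. If $\alpha$ is a root of $L_\lambda$, then $s_\alpha\eta-\eta'\in\Pi^\circ_\lambda$.
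\end{lemma}

\begin{proof}
Put $y=\pr\alpha\eta$ and $x=\pr\alpha{\eta'}$. Then $s_\alpha\eta-\eta'=\lambda-y\alpha^\vee$ and $s_\alpha\lambda=\lambda-(y-x)\alpha^\vee$, and $y$ lies between $0$ and $y-x$. The last claim holds because $\Pi_\lambda^\circ$ is convex and stable under $W_{L_\lambda}$.
\end{proof}

\begin{lemma}\label{saturation}
Let $m\ge1$ be at least as large as every coefficient of a coroot in the basis of simple coroots. Then $(m\nu,m\nu',m\mu)$ is saturated.
\end{lemma}

\begin{proof}
The points to be tested are of the form $m\lambda$ with $\lambda\in\cP$. Let $\alpha$ be parallel to $\Pi_\lambda$, and let $\psi=w\omega_\beta$. If $\pr\psi\lambda=\pr{\omega_\beta}\mu$, then $\psi$ is constant on $\Pi_\lambda$, so $\pr\psi{\alpha^\vee}=0$. Otherwise
\[
\pr{\omega_\beta}{m\mu}-\pr\psi{m\lambda}\ge m\ge\pr\psi{\alpha^\vee}.
\]
So $m\lambda+\alpha^\vee$ satisfies the inequalities \eqref{ineq} for $m\mu$.
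\end{proof}

\section{Geometric background}\label{geometry}

\subsection{Functions on the curve}
For an affinoid perfectoid space $S$ over $C^\flat$, let $X_S$ be the relative Fargues--Fontaine curve. Fix a section of $\cO(1)$ with divisor $\infty$, and use it to identify $\cO(d)$ with $\cO(d\infty)$. Put
\[
\BB_{\le d}(S)=H^0(X_S,\cO(d\infty)),\qquad\BB_e=\bigcup_d\BB_{\le d}.
\]
A \emph{geometric point} is a point with values in a complete algebraically closed field $C'\supseteq C^\flat$. We use the following results of \cite[Chapter 6]{FF} and \cite[\S II.2]{FS}.
\begin{enumerate}[label=(F\arabic*)]
\item We have $\BB_{\le d}=0$ for $d<0$, and $\BB_{\le0}=\underline{\Qp}$. Each $\BB_{\le d}$ is a separated locally spatial diamond, closed in $\BB_{\le d+1}$.
\item There is an isomorphism of $\Qp$-vector spaces $\BB_{\le1}(R,R^+)\cong1+R^{\circ\circ}$. So $\BB_{\le1}$ is a perfectoid open disc.
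\item For $d\ge0$, every class in $H^1(X_S,\cO(d))$ vanishes pro-\'etale locally on $S$.
\item At a geometric point, $B_e=\BB_e(C')$ is a principal ideal domain with unit group $\mathbb Q_p^\times$. Its prime elements are the elements of $\BB_{\le1}(C')\smallsetminus\Qp$. The completed local rings of the curve are the rings $B_{\mathrm{dR}}^+$ of untilts of $C'$.
\end{enumerate}
By (F4), multiplication $\BB_{\le1}^d\to\BB_{\le d}$ is surjective on geometric points. Hence $\BB_{\le d}$ is geometrically connected for $d>0$.

Fix $z\in\BB_{\le1}(C^\flat)\smallsetminus\Qp$. Then $\xi=1/z$ is a uniformizer at $\infty$. We write $\xi^\eta$ for $\eta(\xi)$.

\subsection{Moduli spaces of modifications}\label{moduli}
Let $V_\omega$ be the irreducible representation of highest weight $\omega$. We call $\gamma\in G(B_{\mathrm{dR}})$ \emph{bounded} if $\xi^{\pr\omega\mu}\gamma$ preserves $V_\omega\otimes B_{\mathrm{dR}}^+$ for all dominant $\omega$. Then
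\[
\Sht(\eta,\eta')=\{g\in G(\BB_e)\mid\tilde g:=\xi^{\eta'}g\,\xi^{-\eta}\text{ is bounded}\}.
\]
Let $g_{\psi'\psi}$ be the block of $g$ from the weight space $\psi$ to the weight space $\psi'$ of $V_\omega$. The condition is that
\begin{equation}\label{degrees}
g_{\psi'\psi}\text{ has entries in }\BB_{\le d},\qquad d=\pr\omega\mu+\pr{\psi'}{\eta'}-\pr\psi\eta .
\end{equation}
The map $g\mapsto\dot w'^{-1}g\dot w$ is an isomorphism $\Sht(w\eta,w'\eta')\to\Sht(\eta,\eta')$. Every connected component contains a geometric point. We write $g\sim g'$ if $g$ and $g'$ lie in the same component.

Let $M\supseteq T$ be a Levi subgroup, and let $g\in M(B_e)$ at a geometric point. By the Cartan decomposition, $\tilde g\in M(B_{\mathrm{dR}}^+)\xi^{-\kappa}M(B_{\mathrm{dR}}^+)$ for some $\kappa\in X_*(T)$, which we call the \emph{$M$-position} of $g$. The characters of $M$ take constant values on $g$, and $M^\der$ is simply connected. Therefore
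\begin{equation}\label{position}
\kappa\in\eta-\eta'+Q_M^\vee,\qquad\text{and}\qquad g\in\Sht(\eta,\eta')\iff\kappa\in\cP .
\end{equation}

The automorphism group of $\cE_\eta$ is
\[
\cA_\eta=\{j\in G(\BB_e)\mid\xi^\eta j\xi^{-\eta}\in G(B_{\mathrm{dR}}^+)\}=\cA_\eta^\circ\rtimes\underline{J_\eta(\Qp)},
\]
where $\cA^\circ_\eta\cong\prod_{\pr\alpha\eta>0}\BB_{\le\pr\alpha\eta}$ in root coordinates \cite[Proposition III.5.1]{FS}. Its constant points are the $\Qp$-points of the parabolic $P(\eta)$ whose roots satisfy $\pr\alpha\eta\ge0$. The group $\cA_{\eta'}\times\cA_\eta$ acts by $(j',j)g=j'gj^{-1}$. The subgroup $\cA^\circ_{\eta'}\times\cA^\circ_\eta$ is geometrically connected, so it acts trivially on $\pi_0$. By \cite[Proposition III.5.3]{FS}, the map $\Sht(\nu,\nu')\to\Gr^{\nu'}_{\le\mu,\nu}$ is an $\cA_{\nu'}$-torsor.

For a root $\alpha$, let $\phi_\alpha:\SL_2\to G$ be the associated homomorphism.

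\begin{lemma}\label{rank-one}
Let $(\eta,\eta')\in\Omega$, and put $\lambda=\eta-\eta'$ and $\lambda'=s_\alpha\eta-\eta'$. Suppose that $\lambda\pm\alpha^\vee$ and $\lambda'\pm\alpha^\vee$ lie in $\cP$. Then $\phi_\alpha(\SL_2(\Qp))\subseteq c(\eta,\eta')$.

The hypothesis holds if the triple is saturated, $\alpha$ is parallel to $\Pi_\lambda$, and $\lambda'\in\Pi^\circ_\lambda$.
\end{lemma}

\begin{proof}
Put $y=\pr\alpha\eta$ and $x=\pr\alpha{\eta'}$. The string $\cP\cap(\lambda+\mathbb Z\alpha^\vee)$ is an interval stable under $s_\alpha$. On it, $\alpha$ takes the values $y-x\pm2$ and $-y-x\pm2$. So it contains every $\kappa\in\lambda+\mathbb Z\alpha^\vee$ with $|\pr\alpha\kappa|\le|x|+|y|+2$.

Let $g\in\SL_2(B_e)$ have entries in $\BB_{\le1}$. In the adjoint representation of $\mathrm{PGL}_2$, the elements $\xi^{\eta'}$, $g$ and $\xi^{-\eta}$ have poles of order at most $|x|$, $2$ and $|y|$. So the position $\kappa$ of $\phi_\alpha(g)$ in the Levi subgroup with roots $\pm\alpha$ satisfies the bound above. By \eqref{position}, $\phi_\alpha(g)\in\Sht(\eta,\eta')$.

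This applies to $g=g_0e$, where $g_0\in\SL_2(\Qp)$ and $e$ is an elementary matrix with entry in $\BB_{\le1}$. Since $\BB_{\le1}$ is connected, $\phi_\alpha(g_0)\sim\phi_\alpha(g_0e)$. Elementary matrices generate $\SL_2(\Qp)$, which proves the first claim. The second is the definition of saturation, applied to $\lambda$ and to $\lambda'$.
\end{proof}

\subsection{Torsors under unipotent automorphisms}
Put
\[
\cG=(\cA_{\nu'}\cap U(\BB_e))\times(\cA_\nu\cap U(\BB_e))=\cG^\circ\rtimes\underline{K_\infty},
\]
where $\cG^\circ=\cA^\circ_{\nu'}\times\cA_\nu^\circ$ and $K_\infty=(U\cap J_{\nu'})(\Qp)\times(U\cap J_\nu)(\Qp)$. The group $K_\infty$ is an increasing union of compact open subgroups $K_n$.

\begin{lemma}\label{paths}
Let $S$ be a connected affinoid perfectoid space over $C^\flat$. Let $\tilde S\to S$ be a $\cG$-torsor with a $\cG$-equivariant map $\tilde S\to\Sht(\nu,\nu')$. Then the components met by $\tilde S$ form a single $K_\infty$-orbit.
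\end{lemma}

\begin{proof}
Put $\bar S=\tilde S/\cG^\circ$. By \cite[Propositions 12.9 and 12.10]{Sch}, the map $|\tilde S|\to|\bar S|$ is a quotient map, and two points in one fiber differ by a point of $\cG^\circ$. So we obtain a continuous $K_\infty$-equivariant map $|\bar S|\to\pi_0(\Sht(\nu,\nu'))$. Its target is totally disconnected. It suffices to show that $K_\infty$ acts transitively on $\pi_0(\bar S)$.

By \cite[Lemma 10.13]{Sch}, $\bar S$ is the limit of its quotients by compact open subgroups, and these are separated and \'etale over $S$. Choose a quasicompact open $V\subseteq\bar S/\underline{K_0}$ that surjects onto $S$. The image of $V\times_SV$ in the discrete set $K_0\backslash K_\infty/K_0$ is finite, so it lies in some $K_n$. The image of $V$ in $\bar S/\underline{K_n}$ is then a section over $S$.

Thus $\bar S$ is induced from a $\underline{K_n}$-torsor. This torsor is a limit of finite Galois covers of the connected space $S$. So the compact group $K_n$ acts transitively on its components.
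\end{proof}

\section{Deformation to constant modifications}\label{deformation}
The \emph{generic position} of a geometric point $g$ of $\Sht(\nu,\nu')$ is the element $w\in W$ such that $g\in B\dot wB$ over the fraction field of $B_e$.

\begin{proposition}\label{prop-constant}
If $g$ has generic position $w$, then the component of $g$ contains a constant modification in $B(\Qp)\dot wB(\Qp)$.
\end{proposition}

The proof occupies \S\S\ref{local}--\ref{moving}. Let $C'$ be the field over which $g$ is defined.

\subsection{A local normal form}\label{local}
Fix a reduced expression $w=s_{\beta_1}\cdots s_{\beta_l}$. Let $y_j:\mathbb G_a\to G$ parametrize the root group of $-\beta_j$. With $U_w=U\cap\dot wU^-\dot w^{-1}$, the map $(u',h,u)\mapsto u'h\dot wu$ identifies $U_w\times T\times U$ with $B\dot wB$. We call $h$ the \emph{$T$-coordinate}.

\begin{lemma}\label{normal-form}
Let $O$ be a $\Qp$-algebra and $\varpi\in O$ a non-zero-divisor. Consider products
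\begin{equation}\label{product}
k=b_0\,y_1(\varpi^{n_1})\,b_1\cdots y_l(\varpi^{n_l})\,b_l,\qquad b_j\in B(O),\ n_j\ge0 .
\end{equation}
\begin{enumerate}
\item Such a product is an $O[1/\varpi]$-point of $B\dot wB$. Its $T$-coordinate lies in $\varpi^\theta T(O)$, where $\theta\in X_*(T)$ depends only on the $n_j$.
\item Suppose that $O$ is a complete discrete valuation ring with uniformizer $\varpi$ and algebraically closed residue field. Then every $k\in G(O)$ whose generic point lies in $B\dot wB$ has the form \eqref{product}.
\end{enumerate}
\end{lemma}

\begin{proof}
For invertible $c$ we have $y_j(c)\in U\beta_j^\vee(c^{-1})T(\Qp)\dot s_{\beta_j}U$. Since the expression is reduced, this gives (1) with $\theta=-\sum_jn_js_{\beta_1}\cdots s_{\beta_{j-1}}\beta_j^\vee$.

For (2), let $P_j\supset B$ be the minimal parabolic of $\beta_j$. The Bott--Samelson map $P_1\times^B\cdots\times^BP_l\to G$ is proper, and it is an isomorphism over $B\dot wB$. By the valuative criterion, $k=p_1\cdots p_l$ with $p_j\in P_j(O)\smallsetminus B(O)$. The map $\beta_j:T(O)\to O^\times$ is surjective, because $O^\times$ is divisible. So every $B(O)$-orbit in $(P_j/B)(O)=\mathbb P^1(O)$, other than the base point, contains some $y_j(\varpi^n)$.
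\end{proof}

Write $g=u'h\dot wu$ over the fraction field of $B_e$. By (F4) there are pairwise non-proportional $z_1,\dots,z_r\in\BB_{\le1}(C')\smallsetminus\Qp$ such that $u',h,u$ are defined over $B_e[1/z_1\cdots z_r]$. Moreover
\begin{equation}\label{torus}
h=h_0\prod_{i=1}^rz_i^{\theta_i},\qquad h_0\in T(\Qp),\ \theta_i\in X_*(T).
\end{equation}
Let $x_i$ be the zero of $z_i$, and let $x_0=\infty$. Let $O_i$ be the completed local ring at $x_i$. Its uniformizer is $\varpi_i=z_i$ for $i\ge1$, and $\varpi_0=\xi$. Put $F_i=O_i[1/\varpi_i]$.

For $i\ge1$ put $k_i=g\in G(O_i)$. At $\infty$, use the Iwasawa decomposition to write $\tilde g=k_0\xi^{-\kappa}v$ with $k_0\in G(O_0)$ and $v\in U(F_0)$. Then $\xi^{-\kappa}v$ is bounded. Each $k_i$ is generically in $B\dot wB$, so it has the form \eqref{product} for some $b_{ij}$ and $n_{ij}$. From now on we keep $w$, $h_0$, $\theta_i$, $\kappa$ and $n_{ij}$ fixed, and let the other data vary.

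\subsection{Gluing}\label{gluing}
Let $S$ be an affinoid perfectoid space over $C'$. A \emph{configuration} over $S$ consists of the following.
\begin{itemize}
\item Sections $z_1,\dots,z_r\in\BB_{\le1}(S)$ that are non-constant and pairwise non-proportional at every geometric point. Their zeros $x_i$ and $x_0=\infty$ are disjoint divisors of degree one on $X_S$. We define $O_i,\varpi_i,F_i$ as before, and put $A=\BB_e(S)[1/z_1\cdots z_r]$.
\item Elements $b_{ij}\in B(O_i)$, for $0\le i\le r$ and $0\le j\le l$.
\item An element $v\in U(F_0)$ such that $\xi^{-\kappa}v$ is bounded.
\end{itemize}
The point $g$ gives a configuration over $C'$, which we call the initial one.

Given a configuration, define $h\in T(A)$ by \eqref{torus} and $k_i\in G(O_i)$ by \eqref{product}. Put
\[
\delta_i=k_i\quad(i\ge1),\qquad\delta_0=\xi^{-\nu'}k_0\xi^{-\kappa}v\,\xi^\nu .
\]
By Lemma \ref{normal-form}(1), $\delta_i$ is an $F_i$-point of $B\dot wB$. Modulo $T(O_i)$, both its $T$-coordinate and $h$ are values of cocharacters at $\varpi_i$. These two cocharacters do not depend on the configuration, and they agree for the initial one. So there is a unique $\tau_i\in T(O_i)$ such that
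\[
\delta_i\tau_i=u_i'h\dot wu_i,\qquad u_i'\in U_w(F_i),\ u_i\in U(F_i).
\]

Let $\tilde S\to S$ be the sheaf of pairs $(u',u)\in U(A)\times U(A)$ such that
\begin{equation}\label{conditions}
\begin{aligned}
u'&\in U(O_i)\,u_i', & u&\in u_i\,U(O_i)\qquad(i\ge1),\\
u'&\in\xi^{-\nu'}U(O_0)\xi^{\nu'}u_0',\quad & u&\in u_0\,\xi^{-\nu}U(O_0)\xi^\nu .
\end{aligned}
\end{equation}

\begin{lemma}\label{torsor}
The sheaf $\tilde S$ is a $\cG$-torsor over $S$, and $(u',u)\mapsto u'h\dot wu$ is an equivariant map $\tilde S\to\Sht(\nu,\nu')$. For the initial configuration its image contains $g$.
\end{lemma}

\begin{proof}
Two solutions of \eqref{conditions} differ by a unique element of $\cG$. To find a solution locally on $S$, filter $U$ by a central series whose quotients are root groups, and solve one step at a time. The step of a root $\alpha$ asks for a preimage of a given element under
\begin{equation}\label{polar}
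A\longrightarrow F_0/\xi^{-d}O_0\ \oplus\ \bigoplus_{i\ge1}F_i/O_i ,
\end{equation}
where $d$ is $\pr\alpha{\nu'}$ or $\pr\alpha\nu$. The obstruction lies in $H^1(X_S,\cO(d))$. Since $\nu$ and $\nu'$ are dominant, $d\ge0$, and the obstruction vanishes locally by (F3).

For $i\ge1$, the element $u'h\dot wu\in G(A)$ lies in $U(O_i)k_i\tau_iU(O_i)\subseteq G(O_i)$. So it lies in $G(\BB_e)$. After multiplying it by $\xi^{\nu'}$ on the left and by $\xi^{-\nu}$ on the right, we obtain an element of $G(O_0)\xi^{-\kappa}v\,G(O_0)$, which is bounded. For the initial configuration, the Bruhat decomposition of $g$ is a solution.
\end{proof}

By Lemmas \ref{paths} and \ref{torsor}, a configuration over $C'$ determines a $K_\infty$-orbit of components. This orbit does not change when the configuration moves in a family over a connected affinoid perfectoid space.

\subsection{Moving the configuration}\label{moving}

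\begin{proof}[Proof of Proposition \ref{prop-constant}]
\emph{Step 1: we may take $b_{ij}=1$ and $v=1$.} Keep the $z_i$ fixed, and choose an untilt of $C'$ that represents each $x_i$. Let $S$ be a perfectoid closed disc or closed annulus over $C'$, with coordinate $s$. Then each $O_i$ contains the Teichm\"uller element $[s]$.

Over the unit disc, multiply every root coordinate of height $n$ by $[s]^n$, both in $v$ and in the unipotent parts of the $b_{ij}$. This multiplies the blocks of $\xi^{-\kappa}v$ in $V_\omega$ by non-negative powers of $[s]$, so the element stays bounded. At $s=1$ we have the initial configuration. At $s=0$ we have $v=1$ and $b_{ij}\in T(O_i)$.

Now write $T=\mathbb G_m^n$, and let $a\in O_i^\times$ be a coordinate of some $b_{ij}$. The residue field of $O_i$ is an algebraically closed untilt of $C'$. So $a=[c]a_1$, with $c\in C'^\times$ and $a_1\equiv1\bmod\varpi_i$. The family $[c](1+[s](a_1-1))$ over the disc joins $a$ to $[c]$. The family $[s]$, over an annulus containing $c$ and $1$, joins $[c]$ to $1$.

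\emph{Step 2: we may take $z_i=z-a_i$ with $a_i\in\Qp$.} Choose distinct $a_i\in\Qp$ such that no $z-a_i$ is proportional to any of the given $z_j$. We move one $z_i$ at a time, keeping $b_{ij}=1$ and $v=1$. It has to avoid the set
\[
\Sigma=\Qp\cup\bigcup_{j\ne i}\Qp z_j\subseteq\BB_{\le1}(C').
\]
Choose a closed subdisc of $\BB_{\le1}$ that contains $z_i$ and $z-a_i$. In the coordinate of (F2), a line in $\Sigma$ has the form $\{\epsilon^a\mid a\in\Qp\}$ with $\epsilon\ne1$, and $|\epsilon^a-1|\to1$ as $|a|\to\infty$. So $\Sigma$ meets the subdisc in a compact subset of $C'$. Cover this subset by finitely many open discs that contain neither $z_i$ nor $z-a_i$. Their complement in the subdisc is a connected affinoid perfectoid space, and it gives the required family.

\emph{Step 3: descent to the projective line.} For the configuration that we have reached, $h$, $\delta_i$, $\tau_i$, $u_i'$ and $u_i$ are all defined over the subfield $\Qp(z)$. The points $x_i$ induce the places $a_i$ and $\infty$ of this field, with the same uniformizers. Since $H^1(\mathbb P^1_\Qp,\cO(d))=0$ for $d\ge0$, the analogue of \eqref{polar} for $\mathbb P^1_\Qp$ is surjective. So \eqref{conditions} has a solution over $\Qp[z,1/z_1\cdots z_r]$.

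The resulting modification is $g_1(z)$, for some $g_1\in G(\Qp[Z])$ that is generically in $B\dot wB$. The order of the pole of a polynomial in $z$ is its degree. By \eqref{degrees}, substitution in $g_1$ therefore defines a morphism
\[
g_1:\BB_{\le1}\to\Sht(\nu,\nu').
\]
Its source is connected, so $g_1(z)\sim g_1(a)$ for all $a\in\Qp$. For all but finitely many $a$ we have $g_1(a)\in B(\Qp)\dot wB(\Qp)$. The component of $g$ is a $K_\infty$-translate of the component of $g_1(a)$, and $K_\infty$ preserves this double coset.
\end{proof}

\subsection{Consequences}

\begin{proof}[Proof of Theorem \ref{thm-constant}]
The first claim follows from Proposition \ref{prop-constant}. The group $B(\Qp)$ lies in both $\cA_\nu$ and $\cA_{\nu'}$. So every orbit contains the component of some $\dot w$. This is the orbit attached to $(w\nu,\nu')\in\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-newton}]
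Let $Z\subseteq G(\Qp)$ be the set of constant modifications, with its $p$-adic topology. It is closed by \eqref{degrees}, and it is a union of double cosets $B(\Qp)\dot wP(\nu)(\Qp)$. We may take each $w$ minimal in $wW_{J_\nu}$.

By Theorem \ref{thm-constant}, the continuous map $f:Z\to\pi_0(\Gr^{\nu'}_{\le\mu,\nu})$ is surjective. Its fibers are closed, and it is $J_\nu(\Qp)$-equivariant. It is invariant under $B(\Qp)$ on the left, and under the unipotent radical of $P(\nu)(\Qp)$ on the right.

For minimal $w$ we have $\dot w(B\cap J_\nu)\dot w^{-1}\subseteq B$. So $f$ is constant on $B(\Qp)\dot wB(\Qp)$. This set contains $y_1(c)\cdots y_l(c)$ for all $c\in\mathbb Q_p^\times$. Letting $c\to0$ gives $1\in Z$ and $f(\dot w)=f(1)$.

Hence $J_\nu(\Qp)$ acts transitively. The stabilizer of $f(1)$ contains $(B\cap J_\nu)(\Qp)$. By the theory of Tits systems, it is the group of rational points of a parabolic subgroup of $J_\nu$.
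\end{proof}

\section{Hodge--Newton decomposition}\label{HN}
For $g\in\Sht(\eta,\eta')$, let $\gr_\omega(g)$ be the endomorphism of $V_\omega$ formed by those blocks $g_{\psi'\psi}$ for which $d=0$ in \eqref{degrees}. By (F1), $\gr_\omega$ is a morphism to $\underline{\End(V_\omega)}$. So it is constant on connected components. It is also $(J_{\eta'}\times J_\eta)(\Qp)$-equivariant.

Fix $(\eta,\eta')\in\Omega$. Put $\lambda=\eta-\eta'$, $c=c(\eta,\eta')$ and $P_\lambda=LN$.

\begin{lemma}\label{invariant}
The set $I(\lambda)$, and hence $\dim\Pi_\lambda$, depends only on the orbit of components attached to $(\eta,\eta')$.
\end{lemma}

\begin{proof}
The endomorphism $\gr_\omega(1)$ is the projector onto the weights $\psi$ with $\pr\psi\lambda=\pr\omega\mu$. It vanishes if and only if $\pr\omega{\lambda^{\mathrm{dom}}}<\pr\omega\mu$. So $I(\lambda)$ is the set of $\alpha$ such that $\gr_{\omega_\alpha}$ vanishes on the orbit.
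\end{proof}

Put $\Sht_L=\Sht(\eta,\eta')\cap L(\BB_e)$. By Lemma \ref{faces},
\begin{equation}\label{slice}
\cP\cap(\lambda+Q_L^\vee)=\operatorname{conv}(W_L\mu_L)\cap(\mu_L+Q^\vee_L)\subseteq\Pi_\lambda .
\end{equation}
By \eqref{position}, $\Sht_L$ is therefore the moduli space attached to $(L,\eta,\eta',\mu_L)$. Let $c_L\subseteq c$ be the component of $1$ in $\Sht_L$.

The next proposition is a Hodge--Newton decomposition in the spirit of \cite{Han,GI,Wu}. The difference is that it applies to one component, and makes no assumption on the others.

\begin{proposition}\label{prop-HN}
\leavevmode
\begin{enumerate}
\item Every geometric point $g$ of $c$ has a unique decomposition $g=n^-ln$ in $N^-LN$. Moreover $n^-\in\cA_{\eta'}$, $l\in c_L$ and $n\in\cA_\eta$.
\item An element $(j',j)\in(J_{\eta'}\times J_\eta)(\Qp)$ stabilizes $c$ if and only if $j'\in P_\lambda$, $j\in P^-_\lambda$ and $\bar j'\,\bar j^{-1}\in c_L$.
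\end{enumerate}
\end{proposition}

\begin{proof}
Let $\chi$ be as in Lemma \ref{faces}(4), and let $V=V_\omega$ have extremal weight $\chi$. Then $\pr\chi\lambda=\pr\omega\mu$. Let $v_\chi\in V$ be a vector of weight $\chi$, and let $v_\chi^*$ be the dual covector. The stabilizers of their lines are $P_\lambda$ and $P_\lambda^-$. Every other weight of $V$ is obtained from $\chi$ by subtracting roots of $N$, and these are positive on $\lambda$. Hence
\begin{equation}\label{projector}
\gr_\omega(g)=\gr_\omega(1)=v_\chi\otimes v_\chi^*\qquad\text{for all }g\in c .
\end{equation}

(1) Let $Y\subseteq\Sht(\eta,\eta')$ be the closed subspace where $g_{\chi\chi}=1$. It contains $c$. The open subscheme of $G$ on which this coefficient is invertible is $N^-\times L\times N$. So on $Y$ we can write $g=n^-ln$, with all three factors defined over $\BB_e$.

Put $\tilde n^-=\xi^{\eta'}n^-\xi^{-\eta'}$. Then
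\[
\tilde n^-v_\chi=\xi^{\pr\omega\mu}\tilde g\,v_\chi\in V\otimes B_{\mathrm{dR}}^+ .
\]
The orbit map $N^-\to V$ is a closed immersion, since $N^-$ is unipotent and $v_\chi$ has trivial stabilizer in it. So $\tilde n^-$ is integral, which means $n^-\in\cA_{\eta'}$. The same argument with $v_\chi^*$ gives $n\in\cA_\eta$. Thus $g\mapsto l$ is a morphism $Y\to\Sht_L$. It fixes $1$, so it maps $c$ into $c_L$.

(2) If $(j',j)$ stabilizes $c$, then $j'\in P_\lambda$ and $j\in P_\lambda^-$ by \eqref{projector}. A root $\alpha$ of $J_{\eta'}\cap N$ satisfies $\pr\alpha\eta=\pr\alpha\lambda>0$. So $(J_{\eta'}\cap N)(\Qp)\subseteq\cA^\circ_\eta$, and in the same way $(J_\eta\cap N^-)(\Qp)\subseteq\cA^\circ_{\eta'}$. Both groups therefore carry $1$ into $c$, so they stabilize $c$.

We may now assume that $j',j\in L$. Then $(j',j)$ stabilizes $c$ if and only if $j'j^{-1}\in c$. By (1), this is equivalent to $j'j^{-1}\in c_L$.
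\end{proof}

\section{Proof of main theorems}\label{proofs}

\subsection{The component of a reduced pair}
We keep the notation of \S\ref{HN}, and assume that $(\eta,\eta')$ is reduced. Let $B_L\subseteq L$ be the Borel subgroup of Definition \ref{def-reduced}. Let $M\subseteq L$ be the standard Levi subgroup whose simple roots are those $\alpha$ with $s_\alpha\eta-\eta'\in\Pi_\lambda^\circ$.

If a simple root $\alpha$ of $L$ vanishes on $\eta$ or on $\eta'$, then $s_\alpha\eta-\eta'$ is $\lambda$ or $s_\alpha\lambda$. So
\begin{equation}\label{contain}
J_\eta\cap L\subseteq M\qquad\text{and}\qquad J_{\eta'}\cap L\subseteq M .
\end{equation}
The simple roots of $M$ that are parallel to $\Pi_\lambda$ are those of $D$. Any other simple root $\alpha$ of $M$ vanishes on $\Pi_\lambda$, by Lemma \ref{faces}(3). It therefore vanishes on both $\lambda$ and $\lambda-\pr\alpha\eta\alpha^\vee$, and hence on $\eta$ and $\eta'$. Let $R\supseteq T$ be the Levi subgroup generated by these other simple roots. Then $D$ is normal in $M$, and
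\begin{equation}\label{DR}
M(\Qp)=D(\Qp)R(\Qp),\qquad R\subseteq J_\eta\cap J_{\eta'},\qquad D\cap R\subseteq T .
\end{equation}

\begin{proposition}\label{prop-reduced}
Let $l$ be a geometric point of $c_L$, with generic position $v\in W_L$ relative to $B_L$.
\begin{enumerate}
\item We have $v\eta-\eta'\in\Pi_\lambda^\circ$ and $l\in MB_L$.
\item The image of $l$ in $M/D$ is trivial.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Put $\lambda_v=v\eta-\eta'$. By Proposition \ref{prop-constant} for $L$, the pair $(v\eta,\eta')$ lies in $\Omega$ and defines the same orbit as $(\eta,\eta')$. So $\lambda_v\in\Pi_\lambda$ by \eqref{slice}. By Lemma \ref{invariant} the face of $\lambda_v$ has the same dimension as $\Pi_\lambda$. Hence $\lambda_v\in\Pi_\lambda^\circ$.

Let $\beta$ be a positive root of $L$ with $s_\beta v<v$. Then $\pr\beta{v\eta}\le0\le\pr\beta{\eta'}$, so $\lambda_{s_\beta v}\in\Pi^\circ_\lambda$ by Lemma \ref{reflection}. By induction, $\lambda_{v'}\in\Pi_\lambda^\circ$ for all $v'\le v$. This applies to the simple reflections that occur in $v$. So $v\in W_M$ and $l\in MB_L$.

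(2) Let $l'$ be any geometric point of the closed subspace $Y'=\Sht_L\cap(MB_L)(\BB_e)$, and let $m$ be its projection to $M$. Each block of $m$ is a block of $l'$ or is zero. So $m\in\Sht_L$ by \eqref{degrees}. Let $\kappa$ be its $M$-position. By \eqref{position} and \eqref{slice}, $\kappa-\lambda$ lies in $Q_M^\vee$ and is parallel to $\Pi_\lambda$. So it lies in the coroot lattice of $D$.

The cocharacters $\eta$ and $\eta'$ are central in $M/D$. Thus the image $\bar m$ of $m$ satisfies
\[
\xi^{-\lambda}\bar m\in\xi^{-\lambda}\,(M/D)(B_{\mathrm{dR}}^+).
\]
Hence $\bar m$ has no pole, and it is constant. By (F1) we obtain a continuous map $|Y'|\to(M/D)(\Qp)$. It is trivial on $c_L$, which is a connected subset containing $1$.
\end{proof}

\subsection{The stabilizers}

\begin{proof}[Proof of Theorem \ref{thm-main}(2)]
By Proposition \ref{prop-HN}(2), we may assume that $j',j\in L$. Then $j',j\in M$ by \eqref{contain}. If $(j',j)$ stabilizes $c$, then $j'j^{-1}\in c_L$. So $j'j^{-1}\in D(\Qp)$ by Proposition \ref{prop-reduced}(2).

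For the converse we use saturation. By Lemma \ref{rank-one}, $\phi_\alpha(\SL_2(\Qp))\subseteq c$ for every simple root $\alpha$ of $D$. So the stabilizer of $c$ in $J_{\eta'}(\Qp)\times\{1\}$ contains $\alpha^\vee(\mathbb Q_p^\times)$. It contains all of $\phi_\alpha(\SL_2(\Qp))$ if $\pr\alpha{\eta'}=0$. Since $D$ is simply connected and $J_{\eta'}\cap D$ is a standard Levi subgroup of it, these groups generate $(J_{\eta'}\cap D)(\Qp)$. In the same way, $\{1\}\times(J_\eta\cap D)(\Qp)$ stabilizes $c$.

Suppose that $j'j^{-1}\in D(\Qp)$. Write $j'=d'r'$ and $j=dr$ according to \eqref{DR}. Then $d'\in J_{\eta'}$, $d\in J_\eta$ and $r'r^{-1}\in T\cap D$. We have
\[
(j',j)=(d'r'r^{-1},1)\,(1,d)\,(r,r).
\]
The first two factors stabilize $c$, and the third fixes $1$.
\end{proof}

\subsection{The orbits}

\begin{proof}[Proof of Theorem \ref{thm-main}(1)]
\emph{Surjectivity.} By Theorem \ref{thm-constant}, a given orbit is attached to some $(\eta,\eta')\in\Omega$. Fix a $W$-invariant inner product, and choose such a pair for which the inner product of $\eta$ and $\eta'$ is maximal.

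Suppose that a root $\alpha$ of $L_\lambda$ satisfies $\pr\alpha\eta\pr\alpha{\eta'}<0$. It does not vanish on $\lambda$, so it is parallel to $\Pi_\lambda$. By Lemma \ref{reflection}, $s_\alpha\eta-\eta'\in\Pi_\lambda^\circ$. By Lemma \ref{rank-one}, $c(\eta,\eta')$ contains a representative of $s_\alpha$. So $(s_\alpha\eta,\eta')$ defines the same orbit. But this pair has a larger inner product, which is a contradiction.

Thus no root of $L_\lambda$ takes opposite signs on $\eta$ and $\eta'$. Both are then dominant for any Borel subgroup of $L_\lambda$ for which $\eta+\eta'$ is dominant. So the pair is reduced.

\emph{Injectivity.} Let $(\eta,\eta')$ and $(w\eta,\eta')$ be reduced pairs that define the same orbit. Then $c(\eta,\eta')$ contains a point $j'\dot wj^{-1}$. Decompose it as $n^-ln$ by Proposition \ref{prop-HN}(1). The three factors are constant. So $n^-\in P(\eta')$, $n\in P(\eta)$, and $l\in B_L\dot vB_L$ for some $v\in W_L$.

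Since $B_L\subseteq P(\eta)\cap P(\eta')$, we get $P(\eta')\dot wP(\eta)=P(\eta')\dot vP(\eta)$. By the Bruhat decomposition, $w\in W_{J_{\eta'}}vW_{J_\eta}$. So $(v\eta,\eta')$ is $W$-conjugate to $(w\eta,\eta')$, and in particular it is reduced.

By Proposition \ref{prop-reduced}(1), the face of $v\eta-\eta'$ is $\Pi_\lambda$, so its Levi subgroup is $L$. Hence some element of $W_L$ makes both $v\eta$ and $\eta'$ dominant for $B_L$. This element carries $(v\eta,\eta')$ to $(\eta,\eta')$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-criteria}]
Repeated use of Lemma \ref{reflection} shows that $(\nu,\nu')\in\Omega$. This pair is reduced.

(1) The condition is necessary by Lemma \ref{invariant}. Suppose that it holds, and let $(\eta,\eta')$ be reduced. Suppose that $\pr\alpha\eta\pr\alpha{\eta'}<0$ for some root $\alpha$. Then $\alpha$ is not a root of $L_\lambda$, so $s_\alpha\lambda\notin\Pi_\lambda$. By Lemma \ref{reflection}, the face of $s_\alpha\eta-\eta'$ contains both $\lambda$ and $s_\alpha\lambda$. It is therefore larger than $\Pi_\lambda$, contrary to the assumption. So $\eta$ and $\eta'$ lie in a common chamber, and the pair is conjugate to $(\nu,\nu')$.

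(2) If the conditions hold, the action is transitive by (1). For the pair $(\nu,\nu')$ we have $P_\lambda=G$ and $D=G^\der$. So $\det$ is injective by Theorem \ref{thm-main}(2). It is surjective because $T(\Qp)\to G^\ab(\Qp)$ is.

Conversely, suppose that $\det$ is bijective. Then the action is transitive, and $(T\cap G^\der)(\Qp)\times\{1\}$ stabilizes $c(\nu,\nu')$. So $D=G^\der$. This says that $\nu-\nu'$ and all $s\nu-\nu'$ lie in $\Pi^\circ$. By (1), the same holds for $\eta-\eta'$ whenever $(\eta,\eta')\in\Omega$.
\end{proof}

\begin{remark}
Theorem \ref{thm-main} fails without saturation. Let $G=\mathrm{Sp}_4$ with $X_*(T)=\mathbb Z^2$, and take $\nu=\nu'=(3,2)$ and $\mu=(2,1)$. Let $s$ be the reflection that exchanges the coordinates. Then $w\nu-\nu'\in\cP$ only for $w\in\{1,s\}$. Both differences, $0$ and $(-1,1)$, lie in $\Pi^\circ$. So there is a single $W$-orbit of reduced pairs.

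On the other hand, Proposition \ref{prop-constant} shows that every modification lies in the Siegel parabolic. Since $(2,-2)\notin\cP$, its projection to $\GL_2$ lies in the space of Example \ref{ex-gl2}. The lower left entry of this projection is constant, and its vanishing distinguishes the orbit of $1$ from the orbit of $\dot s$.
\end{remark}

\begin{thebibliography}{CKV15}

\bibitem[Che14]{Chen} M.~Chen, \emph{Composantes connexes g\'eom\'etriques de la tour des espaces de modules de groupes $p$-divisibles}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{47} (2014).

\bibitem[CKV15]{CKV} M.~Chen, M.~Kisin and E.~Viehmann, \emph{Connected components of affine Deligne--Lusztig varieties in mixed characteristic}, Compos. Math. \textbf{151} (2015).

\bibitem[FF18]{FF} L.~Fargues and J.-M.~Fontaine, \emph{Courbes et fibr\'es vectoriels en th\'eorie de Hodge $p$-adique}, Ast\'erisque \textbf{406} (2018).

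\bibitem[FM99]{FM} M.~Finkelberg and I.~Mirkovi\'c, \emph{Semi-infinite flags I. Case of global curve $\mathbb P^1$}, Amer. Math. Soc. Transl. Ser. 2 \textbf{194} (1999).

\bibitem[FS21]{FS} L.~Fargues and P.~Scholze, \emph{Geometrization of the local Langlands correspondence}, arXiv:2102.13459.

\bibitem[GI16]{GI} I.~Gaisin and N.~Imai, \emph{Non-semi-stable loci in Hecke stacks and Fargues' conjecture}, arXiv:1608.07446.

\bibitem[GL22]{GL} I.~Gleason and J.~Louren\c{c}o, \emph{On the connectedness of $p$-adic period domains}, arXiv:2210.08625.

\bibitem[GLX22]{GLX} I.~Gleason, D.~G.~Lim and Y.~Xu, \emph{The connected components of affine Deligne--Lusztig varieties}, arXiv:2208.07195.

\bibitem[Han21]{Han} D.~Hansen, \emph{Moduli of local shtukas and Harris's conjecture}, Tunis. J. Math. \textbf{3} (2021).

\bibitem[RV14]{RV} M.~Rapoport and E.~Viehmann, \emph{Towards a theory of local Shimura varieties}, M\"unster J. Math. \textbf{7} (2014).

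\bibitem[Sch17]{Sch} P.~Scholze, \emph{\'Etale cohomology of diamonds}, arXiv:1709.07343.

\bibitem[Wu26]{Wu} J.~Wu, \emph{On some non-basic moduli spaces of $p$-adic Shtukas}, arXiv:2612.31087.

\end{thebibliography}
\end{document}
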